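\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The xi function for monotone potentials]{The xi function and the ten martini problem for monotone quasiperiodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

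\begin{abstract}
We give a short, self-contained proof of the Jitomirskaya--Stoiber ten martini theorem for monotone potentials, without its H\"older and integrability hypotheses. We show that the Green function at the discontinuity is negative almost everywhere on the spectrum, which leaves no room for an interval.
\end{abstract}

\maketitle

\section{Introduction}

The ten martini problem, named by Simon after an offer of Kac, asked whether the almost Mathieu operator has Cantor spectrum at all irrational frequencies. Avila and Jitomirskaya \cite{aj} showed that it does, and the same is now known for an open class of analytic potentials \cite{gjy}. The question makes sense for any operator
\begin{equation}\label{eq:H}
(H(x)\psi)(n)=\psi(n-1)+\psi(n+1)+f(x+n\alpha)\psi(n)
\end{equation}
on $\ell^2(\ZM)$, where $\alpha$ is irrational, $x\in\TM=\RM/\ZM$, and $f:[0,1)\to\RM$ is extended periodically. This note concerns increasing $f$. The model case is the sawtooth $f(t)=\lambda t$, $\lambda>0$.

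For such potentials, Kachkovskiy, Parnovski and Shterenberg \cite{kps} obtained Cantor spectrum at Diophantine frequencies. They combined the localization theorem of \cite{jk2} with the instability of dense point spectrum under rank-one perturbations \cite{gordon,dms}. Jitomirskaya and Stoiber \cite{js} recently reached all irrational frequencies, and theirs is the only such proof known to us. They first find gaps of size $c/q$ for the approximants of period $q$, using positivity of the Lyapunov exponent \cite{dk} and a large deviation estimate for determinants. They then carry these gaps over to $\alpha$ by two quantitative continuity theorems, one of them specific to Diophantine $\alpha$. Both require H\"older regularity and an analysis of domain walls at the jump.

The proof below works directly at the frequency $\alpha$ and treats all $\alpha$ alike. It uses no periodic approximants, Lyapunov exponents, large deviations or continuity of spectra. Only textbook facts are taken for granted.

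\begin{definition}
Let $\gamma>0$. A function $f:[0,1)\to\RM$ is \emph{$\gamma$-monotone} if $f(y)-f(x)\geq\gamma(y-x)$ whenever $0\leq x<y<1$.
\end{definition}

From now on $f$ is continuous on $[0,1)$ and $\gamma$-monotone, and $f(1-)=+\infty$ is allowed. The spectrum $\Sigma$ of $H(x)$ is then independent of $x$ (Lemma~\ref{lem:spectrum}). By a Cantor set we mean a nonempty, closed, nowhere dense set without isolated points. It may be unbounded.

\begin{theorem}\label{th:main}
If $f:[0,1)\to\RM$ is continuous and $\gamma$-monotone, then $\Sigma$ is a Cantor set for every irrational $\alpha$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The main theorem of \cite{js}, Theorem~1.5 there, assumes in addition that $\log(1+|f|)$ is integrable and that $(f+i)^{-1}$ is H\"older continuous with exponent $\rho>1/2$. Theorem~\ref{th:main} contains it, as well as the extension to $\rho>0$ in \cite[Corollary~1.7]{js}. We do not recover the quantitative results of \cite{js} on periodic approximants.
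\item It matters that $f(0)$ is finite. If $f$ runs continuously from $-\infty$ to $+\infty$, then $\Sigma=\RM$; see \cite{kach,kps}.
\end{enumerate}
\end{remark}

We study the single operator $H=H(0)$, for which the discontinuity of $f$ sits at the site $0$. Let $H_\pm$ be its restrictions to the half-lines $\pm n\geq1$. For $z$ in the upper half-plane $\CM_+$ put
\[
m_\pm(z)=\langle\delta_{\pm1},(H_\pm-z)^{-1}\delta_{\pm1}\rangle,
\qquad M(z)=z+m_+(z)+m_-(z).
\]
By the Schur complement formula, the Green function at the origin is
\[
G(z)=\langle\delta_0,(H-z)^{-1}\delta_0\rangle=\frac1{f(0)-M(z)}.
\]
All these functions map $\CM_+$ to itself, so they have finite boundary values almost everywhere. We denote boundary values by writing a real $E$ in place of $z$, and we take arguments in $[0,\pi]$. The xi function of Gesztesy and Simon \cite{gs} is
\begin{equation}\label{eq:xi}
\xi(z)=\frac1\pi\arg G(z)=1-\frac1\pi\arg\bigl(M(z)-f(0)\bigr).
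\end{equation}
It is harmonic and bounded on $\CM_+$, hence it is the Poisson integral of its boundary values. The new ingredient is the following lower bound.

\begin{theorem}\label{th:lower}
For Lebesgue almost every $E\in\Sigma$,
\[
\xi(E)\geq c_\gamma:=\frac{\gamma}{32(16+\gamma)}.
\]
\end{theorem}

The second ingredient is the absence of absolutely continuous spectrum. That a jump has this effect goes back to Damanik and Killip \cite{dk}, and to Simon and Spencer \cite{ss} for unbounded $f$. The form we need follows from \cite{remling,ss}, but we include a short direct proof.

\begin{theorem}\label{th:real}
For Lebesgue almost every $E\in\RM$, the number $M(E)$ is real, and hence $\xi(E)\in\{0,1\}$.
\end{theorem}

Together, these say that $G(E)<0$ almost everywhere on $\Sigma$. The main result follows at once.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:spectrum}, $\Sigma=\sigma_{\rm ess}(H)$ and $\Sigma$ has no isolated points. Suppose that $\Sigma$ contains an open interval $J$. By Theorems~\ref{th:lower} and~\ref{th:real}, $\xi=1$ almost everywhere on $J$. The Poisson integral $\xi(z)$ therefore tends to $1$ as $z$ approaches any point of $J$. By \eqref{eq:xi}, the imaginary part of $\log(M-f(0))$ tends to $0$ there. The Schwarz reflection principle extends this logarithm, and with it $M$, holomorphically across $J$, with real values on $J$.

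Since $0<\im m_\pm<\im M$ on $\CM_+$, Stieltjes inversion shows that the spectral measures of $H_\pm$ at $\delta_{\pm1}$ give no mass to $J$. These vectors are cyclic, so $J$ misses $\sigma(H_+)\cup\sigma(H_-)$. But $H$ is a finite-rank perturbation of $H_-\oplus0\oplus H_+$, so $J$ misses $\sigma_{\rm ess}(H)=\Sigma$. This is a contradiction.
\end{proof}

\subsection{Main ideas}
We use the following finite-volume and half-line objects.
\begin{itemize}
\item For an interval $\Lambda\subset\ZM$, finite or not, $H_\Lambda(x)$ is the restriction of $H(x)$ to $\ell^2(\Lambda)$. Note that $H_{\Lambda+s}(x)$ is a translate of $H_\Lambda(x+s\alpha)$.
\item $G_\Lambda(x,z;j,k)=\langle\delta_j,(H_\Lambda(x)-z)^{-1}\delta_k\rangle$.
\item If $0\in\Lambda$, then $\xi_\Lambda(x,z)=\frac1\pi\arg G_\Lambda(x,z;0,0)$.
\end{itemize}

Let $x$ go once around the circle. The eigenvalues of $H_{[1,q]}(x)$ rise, except at $q$ phases where they may jump down. They return to their starting values, so each energy is crossed upwards as often as it is jumped over. Up to translation, every jump takes place at the site $0$ of the one operator $H$, and an energy can be jumped over only if the corresponding $\xi_\Lambda$ equals $1$ there. So the number of upward crossings is at most about $q\xi$, after averaging in the energy.

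On the other hand, each $E\in\Sigma$ has an approximate eigenvector with error $O(1/q)$ that fits into half of the box. Sliding it through the box gives about $q/2$ well separated phases at which some eigenvalue is within $O(1/q)$ of $E$. Each of these eigenvalues sweeps out a length of order $\gamma/q$ as the phase varies. This forces a number of crossings of order $q$, and so $\xi$ is bounded below on $\Sigma$.

Several of the tools are borrowed. Balancing crossings against jumps comes from Jitomirskaya and Kachkovskiy \cite[Sections~5--6]{jk1}, who also note the connection with the Krein spectral shift; see also \cite[Section~3]{jk2}. Rank-one perturbations at the discontinuity were used to find gaps in \cite{kps,kps2}, and interlacing at that site is central to \cite{js}. The approximate eigenvectors are those of Avron, van Mouche and Simon \cite{avms}. Section~\ref{sec:real} is a pared-down form of the value distribution argument of Breimesser and Pearson \cite{bp}, as developed by Remling \cite{remling}.

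\medskip
{\noindent\small{\bf AI statement.} This note, including its proofs, was written by an AI system.}

\section{Limits of spectra and of xi functions}

The periodic extension of $f$ is right-continuous, and it is continuous off $\ZM$. Finitely supported vectors form a core for every $H_\Lambda(x)$.

\begin{lemma}\label{lem:spectrum}
The set $\Sigma=\sigma(H(x))=\sigma_{\rm ess}(H(x))$ does not depend on $x$ and has no isolated points.
\end{lemma}

\begin{proof}
Let $x,y\in\TM$, $E\in\sigma(H(y))$ and $\epsilon>0$. Take a finitely supported unit vector $\psi$ with $\|(H(y)-E)\psi\|<\epsilon$. Choose $n_k\to\infty$ such that $x+n_k\alpha$ tends to $y$ from the right. Then $\|(H(x+n_k\alpha)-E)\psi\|<\epsilon$ for large $k$, so infinitely many disjoint translates of $\psi$ satisfy the same bound for $H(x)$. By Weyl's criterion, $\sigma(H(y))\subset\sigma_{\rm ess}(H(x))$, which gives the first claim. An isolated point of $\Sigma$ would be an eigenvalue of multiplicity at most two, so it would not lie in the essential spectrum.
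\end{proof}

\begin{lemma}\label{lem:weak}
Let $u_k,u:\CM_+\to[0,1]$ be harmonic, with $u_k\to u$ pointwise. Then their boundary values satisfy $\int u_kg\,dE\to\int ug\,dE$ for every $g\in L^1(\RM)$.
\end{lemma}

\begin{proof}
When $g$ is a Poisson kernel, this is the hypothesis. Poisson kernels span a dense subspace of $L^1(\RM)$, because a bounded function with zero Poisson integral vanishes almost everywhere. The uniform bound on $u_k$ gives the general case.
\end{proof}

The counterpart of \eqref{eq:xi} on the other side of the jump is
\[
\xi^-(z)=1-\frac1\pi\arg\bigl(M(z)-f(1-)\bigr),
\]
with $\xi^-\equiv0$ if $f(1-)=\infty$.

\begin{lemma}\label{lem:limit}
Let $\Lambda_k$ be intervals that eventually contain any given finite set. Let $x_k\to0$ in $\RM$, and let $z\in\CM_+$. Then $\xi_{\Lambda_k}(x_k,z)$ tends to $\xi(z)$ if all $x_k\geq0$, and to $\xi^-(z)$ if all $x_k<0$.
\end{lemma}

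\begin{proof}
The Schur complement formula gives $\xi_{\Lambda_k}(x_k,z)=1-\frac1\pi\arg(M_k-f(x_k))$, where
\[
M_k=z+G_{\Lambda_k\cap[1,\infty)}(x_k,z;1,1)+G_{\Lambda_k\cap(-\infty,-1]}(x_k,z;-1,-1).
\]
Since $f$ is continuous at $n\alpha$ for $n\neq0$, the two operators appearing here, extended by zero, converge to $H_\pm$ on finitely supported vectors. Their resolvents therefore converge strongly, and $M_k\to M(z)$. Finally, $f(x_k)$ tends to $f(0)$ in the first case and to $f(1-)$ in the second.
\end{proof}

\section{Bands and the lower bound}

Let $p/q$ be a continued fraction convergent of $\alpha$ with $q\geq4$. The only arithmetic we need is the standard pair of inequalities
\begin{equation}\label{eq:cf}
\Bigl|\alpha-\frac pq\Bigr|<\frac1{q^2},
\qquad
\operatorname{dist}(j\alpha,\ZM)>\frac1{2q}\quad\text{for }0<|j|<q.
\end{equation}
The points $\beta_j=-j\alpha$, $1\leq j\leq q$, cut $\TM$ into $q$ half-open \emph{arcs} $[\beta,\beta')$. By the first inequality, exactly one $\beta_j$ lies between any two consecutive multiples of $1/q$. Together with the second, this shows that every arc has length strictly between $1/(2q)$ and $2/q$.

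Let $E_1(x)\leq\dots\leq E_q(x)$ be the eigenvalues of $H_{[1,q]}(x)$. If $x<y$ lie in the same arc, then $H_{[1,q]}(y)-H_{[1,q]}(x)\geq\gamma(y-x)$, and so $E_k(y)-E_k(x)\geq\gamma(y-x)$. To each arc $[\beta,\beta')$ and each $k$ we attach the \emph{band}
\[
B=[E_k(\beta),E_k(\beta'-)),
\]
whose right endpoint may be infinite. It contains $E_k(x)$ for every $x$ in the arc, and
\begin{equation}\label{eq:length}
|B|\geq\frac{\gamma}{2q}.
\end{equation}
We count these $q^2$ bands with the help of the average
\[
\bar\xi_q(z)=\frac1q\sum_{j=1}^q\xi_{[1-j,\,q-j]}(0,z).
\]

\begin{lemma}\label{lem:count}
For all but finitely many $E\in\RM$, we have $\sum_B\mathbf 1_B(E)\leq q\,\bar\xi_q(E)$.
\end{lemma}

\begin{proof}
Let $N(\beta)$ and $N(\beta-)$ be the numbers of indices $k$ with $E_k(\beta)\leq E$ and with $E_k(\beta-)\leq E$, respectively. Exactly $N(\beta)-N(\beta'-)$ bands of the arc $[\beta,\beta')$ contain $E$. Each $\beta_j$ is the left end of one arc and the right end of another, so
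\begin{equation}\label{eq:balance}
\sum_B\mathbf 1_B(E)=\sum_{j=1}^q\bigl(N(\beta_j)-N(\beta_j-)\bigr).
\end{equation}

Fix $j$, and let $D(x)$ be $H_{[1,q]}(x)$ with the $j$-th row and column deleted. This removes the only entry that jumps at $\beta_j$, so $D(x)$ is continuous there. Let $N_D$ be the number of eigenvalues of $D(\beta_j)$ that are at most $E$. Cauchy interlacing, in the limit $x\uparrow\beta_j$ and at $x=\beta_j$, gives
\[
N(\beta_j-)\geq N_D,\qquad N(\beta_j)-N_D\in\{0,1\}.
\]
The matrix $H_{[1,q]}(\beta_j)$ is a translate of $H_{[1-j,q-j]}(0)$, with the site $j$ corresponding to $0$. By Cramer's rule,
\[
G_{[1-j,q-j]}(0,E;0,0)=\frac{\det(D(\beta_j)-E)}{\det(H_{[1,q]}(\beta_j)-E)}.
\]
If neither determinant vanishes, this number has sign $(-1)^{N(\beta_j)-N_D}$. Hence
\[
\xi_{[1-j,q-j]}(0,E)=N(\beta_j)-N_D\geq N(\beta_j)-N(\beta_j-).
\]
Sum over $j$ and use \eqref{eq:balance}.
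\end{proof}

To produce many bands near a point of $\Sigma$, we use the truncation argument of \cite{avms}, which also appears in \cite[Lemma~4.9]{js}.

\begin{lemma}\label{lem:trial}
For every $E\in\Sigma$ and every integer $\ell\geq1$ there is $\psi\neq0$, supported in an interval of $2\ell-1$ sites, with $\|(H-E)\psi\|\leq\frac4\ell\|\psi\|$.
\end{lemma}

\begin{proof}
Take a finitely supported unit vector $\phi$ with $\|(H-E)\phi\|\leq1/(2\ell)$, and let $g_j(n)=\max(\ell-|n-j|,0)$. For every $n$,
\[
\sum_jg_j(n)^2=S:=\frac{2\ell^3+\ell}3,\qquad\sum_j\bigl(g_j(n\pm1)-g_j(n)\bigr)^2=2\ell,
\]
and
\[
\bigl((H-E)g_j\phi\bigr)(n)=g_j(n)\bigl((H-E)\phi\bigr)(n)+\sum_\pm\bigl(g_j(n\pm1)-g_j(n)\bigr)\phi(n\pm1).
\]
The triangle inequality in $\ell^2(\ZM^2)$ gives
\[
\Bigl(\sum_j\|(H-E)g_j\phi\|^2\Bigr)^{1/2}\leq\frac{\sqrt S}{2\ell}+2\sqrt{2\ell}\leq\Bigl(\frac12+2\sqrt3\Bigr)\frac{\sqrt S}\ell<\frac{4\sqrt S}\ell.
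\]
Since $\sum_j\|g_j\phi\|^2=S$, some $\psi=g_j\phi$ satisfies $\|(H-E)\psi\|<\frac4\ell\|\psi\|$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $r=(16+\gamma)/q$. For every $E\in\Sigma$,
\[
\frac1{2r}\int_{E-r}^{E+r}\bar\xi_q(t)\,dt\geq c_\gamma.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:trial} with $\ell=\lceil q/4\rceil$, so that $2\ell-1\leq(q+1)/2$. The interval supporting $\psi$ lies in $[s+1,s+q]$ for $q-2\ell+2$ consecutive integers $s$, and this number is in $(q/2,q]$. For each such $s$, the vector $(H_{[s+1,s+q]}(0)-E)\psi$ is a restriction of $(H-E)\psi$. Hence $H_{[1,q]}(s\alpha)$ has an eigenvalue within $4/\ell\leq16/q$ of $E$.

By \eqref{eq:cf}, these phases $s\alpha$ are more than $1/(2q)$ apart, so an arc contains at most four of them. Thus at least $q/8$ arcs have a band that contains a point within $16/q$ of $E$. By \eqref{eq:length}, each such band covers a length at least $\gamma/(2q)$ of $[E-r,E+r]$. Lemma~\ref{lem:count} now gives
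\[
q\int_{E-r}^{E+r}\bar\xi_q(t)\,dt\geq\frac q8\cdot\frac\gamma{2q}=\frac\gamma{16}.
\]
Divide by $2rq=2(16+\gamma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
Let $A\subset\Sigma$ be a bounded Borel set. Integrating Proposition~\ref{prop:local} over $E\in A$, we get
\[
c_\gamma|A|\leq\int_\RM\bar\xi_q(t)\,h_q(t)\,dt,\qquad h_q(t)=\frac{|A\cap[t-r,t+r]|}{2r}.
\]
Let $q\to\infty$ along the convergents. Then $r\to0$, so $h_q\to\mathbf 1_A$ in $L^1(\RM)$. For any fixed $R$, all but at most $2R$ of the intervals $[1-j,q-j]$ contain $[-R,R]$. So Lemma~\ref{lem:limit}, with $x_k=0$, shows that $\bar\xi_q\to\xi$ pointwise on $\CM_+$. Since $0\leq\bar\xi_q\leq1$, Lemma~\ref{lem:weak} yields $c_\gamma|A|\leq\int_A\xi\,dE$. As $A$ was arbitrary, the theorem follows.\qed

\section{Absence of absolutely continuous spectrum}\label{sec:real}

We follow the xi function of $H_+$ at a distant site $n$. Where $\im m_+>0$, its averages over energy nearly converge as $n\to\infty$. The jump of $f$, however, gives them two different limit points.

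\begin{proof}[Proof of Theorem~\ref{th:real}]
The reflection $n\mapsto-n$ exchanges $m_+$ with $m_-$ and replaces $\alpha$ by $-\alpha$. It therefore suffices to show that $m_+(E)$ is real almost everywhere.

Suppose instead that $\im m_+>0$ on a set of positive measure. Almost everywhere on this set $\im M>0$, and then $\xi>\xi^-$ because $f(0)<f(1-)$. For any $\epsilon>0$, countably many discs $\{m:|m-w|<\epsilon\im w\}$ cover $\CM_+$. So we can find $\epsilon\in(0,1)$, $w\in\CM_+$ and a Borel set $A$ with $0<|A|<\infty$ such that
\begin{equation}\label{eq:A}
\xi(E)-\xi^-(E)>\epsilon\quad\text{and}\quad|m_+(E)-w|<\epsilon\im w\qquad\text{for }E\in A.
\end{equation}

For $n\geq2$ put
\[
m_n(z)=G_{[1,n-1]}(0,z;1,1),\qquad
\eta_n(z)=\frac1\pi\arg G_{[1,\infty)}(0,z;n,n)=\xi_{[1-n,\infty)}(n\alpha,z).
\]
Cutting the bond between $n-1$ and $n$ and applying the resolvent identity twice, we obtain
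\[
m_+(z)-m_n(z)=G_{[1,n-1]}(0,z;1,n-1)^2\;G_{[1,\infty)}(0,z;n,n).
\]
The square equals $\det(H_{[1,n-1]}(0)-z)^{-2}$, which is positive for all but finitely many real $z$. Hence
\begin{equation}\label{eq:eta}
\eta_n(E)=\frac1\pi\arg\bigl(m_+(E)-m_n(E)\bigr)\qquad\text{for almost every }E\in A.
\end{equation}

We compare $\eta_n$ with the harmonic function
\[
u_n(z)=1-\frac1\pi\arg\bigl(m_n(z)-\bar w\bigr),
\]
which maps $\CM_+$ into $[0,1]$. Since $m_n(E)$ is real, its boundary values are $u_n(E)=\frac1\pi\arg(w-m_n(E))$. For $E\in A$ and any real $t$, \eqref{eq:A} gives
\[
\Bigl|\frac{m_+(E)-t}{w-t}-1\Bigr|<\epsilon.
\]
Taking $t=m_n(E)$ and using \eqref{eq:eta}, we find that for every $n$
\begin{equation}\label{eq:close}
|\eta_n-u_n|\leq\frac{\arcsin\epsilon}\pi\leq\frac\epsilon2\qquad\text{almost everywhere on }A.
\end{equation}

Now $m_n\to m_+$ on $\CM_+$ by strong resolvent convergence. By Lemma~\ref{lem:weak}, $\int_Au_n\,dE$ converges along the full sequence, to some number $I$. Along a subsequence on which $n\alpha$ tends to $0\in\TM$ from the right, Lemmas~\ref{lem:limit} and~\ref{lem:weak} give $\int_A\eta_n\,dE\to\int_A\xi\,dE$. Along one on which it tends to $0$ from the left, the limit is $\int_A\xi^-\,dE$. By \eqref{eq:close}, both limits lie within $\epsilon|A|/2$ of $I$. Thus $\int_A(\xi-\xi^-)\,dE\leq\epsilon|A|$, which contradicts \eqref{eq:A}.
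\end{proof}

\end{document}
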